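# Contextual pricing with unknown noise: the minimax regret in horizon and dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller posts prices to buyers with valuations $g(x)+\xi$ and sees only whether they buy. The function $g$ lies in a known class, the law of $\xi$ is unknown and arbitrary, and an adaptive adversary chooses the contexts $x$. For linear $g$ in dimension $d$, we prove that the minimax regret is
$$\widetilde\Theta\big(T^{2/3}+\min\{\sqrt{dT},\,T^{3/4}\}\big).$$
For $\beta$-Hölder $g$ it is $\widetilde\Theta(T^{(d+\beta)/(d+2\beta)})$. The costs of learning $g$ and of learning the noise therefore add. Both upper bounds are new even for Lipschitz noise and i.i.d. contexts. They are information-theoretic: we do not give an efficient algorithm.

## 1. Problem and results

A class $\mathcal G$ of functions and a horizon $T\ge2$ are known. An *environment* consists of a function $g\in\mathcal G$, a noise law, and a rule that chooses each context $x_t$ from the past.

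In round $t$ the seller sees $x_t$ and posts $p_t\in[0,1]$. The valuation is $v_t=g(x_t)+\xi_t$, where $\xi_t$ is a fresh independent draw from the noise law. The seller observes $y_t=\mathbf 1\{v_t\ge p_t\}$. We assume $g(x_t)\in[0,1]$ and $v_t\in[0,1]$. The noise may have atoms.

Put $S(z)=\mathbb P(\xi\ge z)$ and $\varphi_t(p)=S(p-g(x_t))$. The regret is
$$\mathbb E\sum_{t=1}^T\Big[\sup_{p\in[0,1]}p\,\varphi_t(p)-p_t\varphi_t(p_t)\Big],$$
and $\mathrm{Reg}_T(\mathcal G)$ denotes its minimax value. The *linear class* consists of the functions $g(x)=\langle\theta,x\rangle$, with $\theta$ and $x$ in the Euclidean unit ball of $\mathbb R^d$.

### Previous results

Kleinberg and Leighton [2] proved a lower bound of $\Omega(T^{2/3})$ without contexts. The best upper bounds for the linear class, ignoring logarithms, are as follows.

| Source | Noise | Contexts | Regret |
|---|---|---|---|
| Xu and Wang, 2022 [3] | arbitrary | adversarial | $T^{3/4}+d^{1/2}T^{5/8}$ |
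| Tullii et al. [4] | Lipschitz | adversarial | $d^{2/3}T^{2/3}$ |
| Gong, You and Zhang [5] | Lipschitz | i.i.d. | $d^{1/3}T^{2/3}$ |
| Xu and Wang, 2026 [6] | arbitrary | i.i.d., well conditioned | $\mathrm{poly}(d)\,T^{2/3}$ |
| **This paper** | arbitrary | adversarial | $T^{2/3}+\min\{\sqrt{dT},T^{3/4}\}$ |

For $\beta$-Hölder $g$ and Lipschitz noise, [4] obtains $\widetilde O(T^{(d+2\beta)/(d+3\beta)})$. Faster rates are known for the linear class under smoother noise [7].

To our knowledge, three questions remained open: the exponent of $T$ for arbitrary noise with adversarial contexts, the dependence on $d$, and the Hölder rate. We answer all three for valuations in $[0,1]$. This is the setting of [5, 6, 7] after rescaling; [3, 4] also allow negative valuations.

### New results

We measure $\mathcal G$ by a mistake bound. A deterministic predictor sees contexts one at a time and guesses each $g(x_t)\in[0,1]$. It is then told whether its guess was within $\varepsilon$, too high, or too low. The last two outcomes are *mistakes*. Let $L(\varepsilon)$ be the smallest achievable worst-case number of mistakes.

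**Theorem 1.** For every class $\mathcal G$ and every power of two $\varepsilon\in[1/T,1]$,
$$\mathrm{Reg}_T(\mathcal G)=O\Big(\varepsilon T+\frac{L(\varepsilon)\log^5T}{\varepsilon}+\frac{\log^9T}{\varepsilon^2}\Big),$$
with an absolute implied constant.

**Theorem 2.** Up to factors polylogarithmic in $T$:

- (a) For the linear class and every $d\ge1$, the minimax regret is $T^{2/3}+\min\{\sqrt{dT},T^{3/4}\}$.
- (b) Fix $d\ge1$ and $\beta\in(0,1]$. For the functions $g:[0,1]^d\to[0,1]$ with $|g(x)-g(x')|\le\|x-x'\|_\infty^\beta$, it is $T^{(d+\beta)/(d+2\beta)}$.
- (c) For $2\le N\le 2^T$, its largest value over classes of $N$ functions is $T^{2/3}+\sqrt{T\log N}$.

In particular, up to $T^{1/3}$ linear features cost only logarithmic factors more than having no context at all.

### The idea

We start from the method of Agrawal, Feng and Tang [1] for joint pricing and advertising. There, a purchase depends on a complicated decision only through a scalar *critical type*. The seller therefore learns one monotone curve, at points tailored to the instance, and absorbs rounding errors by lowering the price. No smoothness is needed.

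Here the critical type is $p-g(x)$, which the seller cannot observe. The algorithms of [4, 5, 6] locate it with uniformly random prices, at constant regret per sample. We use the fact that demand must fall just above a near-optimal price, since otherwise raising the price would pay. Such drops locate the curve, and they are cheap to sample.

We also use minimax duality as in [9], information-directed sampling [8], and inverse-gap exploration [10]. Rounding prices downward goes back to [2] and is central to [3, 6].

## 2. Reduction to a Bayesian problem

Set
$$\lambda=\lceil\log_2T\rceil+2,\qquad \kappa=2^{-11},\qquad h_0=\varepsilon/\kappa^2,$$
and let $B$ be a power of two in $[6\lambda,12\lambda]$. We may assume $h_0\le1$, since otherwise Theorem 1 is trivial.

In Sections 2–4, a *price* is any element of $\varepsilon\mathbb Z$, although the seller posts only prices in $[0,1]$. All implied constants are absolute, and ties are broken by fixed rules.

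**A finite game.** Fix a predictor with guesses in $[0,1]$ and at most $L=L(\varepsilon)$ mistakes. In round $t$ the seller computes its guess under every possible string of earlier feedback and rounds each guess to $\varepsilon\mathbb Z$. Call the result the *table* of round $t$.

We let the seller use only the tables, her own prices and the outcomes. She then has finitely many deterministic strategies. By the minimax theorem, it suffices to prove the regret bound on average over an arbitrary finitely supported prior on environments, with a policy that knows the prior. Fix such a prior.

**A rounded model.** Let $e_t$ be the feedback that the predictor would truly receive in round $t$. If $e_t$ is not a mistake, let $u_t$ be the table entry for $e_1,\dots,e_{t-1}$. Otherwise let $u_t$ be $g(x_t)$ rounded to $\varepsilon\mathbb Z$. In both cases $u_t\in[0,1]$ and $|u_t-g(x_t)|\le2\varepsilon$.

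For $z\in\varepsilon\mathbb Z$ put $D(z)=\varepsilon\lfloor S(z+2\varepsilon)/\varepsilon\rfloor$. By monotonicity, every price satisfies
$$D(p-u_t)\le\varphi_t(p)\le D(p-u_t-4\varepsilon)+\varepsilon.\tag{1}$$

Define
$$R(u)=\max_{z\in\varepsilon\mathbb Z}(u+z)D(z),\qquad V_t=R(u_t).$$
Since $\xi\in[-1,1]$, the maximum can be restricted to $|z|\le2$. So $R$ is convex, piecewise linear and nonnegative. Considering the sign of $u+z$ gives
$$R(u)\ge(u+z)a\quad\text{whenever }0\le a\le D(z).\tag{2}$$
Using (1), and rounding real prices down, we also get
$$V_t\le1,\qquad \sup_{p\in[0,1]}p\,\varphi_t(p)\le V_t+6\varepsilon.\tag{3}$$

**Posterior quantities.** Let $\mathcal F_t$ consist of the tables through round $t$ and the prices and outcomes before round $t$. Write $\mathbb P_t,\mathbb E_t,\mathrm{Var}_t$ for conditioning on $\mathcal F_t$. Put $M_t=(D,e_1,u_1,\dots,e_t,u_t)$. For a function $Z$ of $(M_t,\mathcal F_t)$, define
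$$f_t(p)=\mathbb E_t[\varphi_t(p)\mid M_t],\qquad m_t^Z(p)=\mathbb E_t[f_t(p)\mid Z],\qquad m_t(p)=\mathbb E_tf_t(p).$$
These curves are nonincreasing. They equal $1$ for $p\le0$ and $0$ for $p>1$. Inequality (1) also holds for $f_t$.

Write $\mathrm{Ent}$ for Shannon entropy.

**Lemma 3.** Let $Z_t$ be a function of $(M_t,\mathcal F_t)$, with $Z_0$ constant, and put $\nu_t(p)=\mathrm{Var}_t\,m_t^{Z_t}(p)$. Under any policy,
$$\sum_t\mathbb E\,\nu_t(p_t)\le\sum_t\mathrm{Ent}(Z_t\mid Z_{t-1},\mathcal F_t).$$
For $Z_t=M_t$, the right side is $O(\lambda L+\lambda/\varepsilon)$.

*Proof.* Given $\mathcal F_t$, the price $p_t$ is independent of $Z_t$. Given also $Z_t$ and $p_t$, the outcome is Bernoulli with mean $m_t^{Z_t}(p_t)$. Pinsker's inequality therefore gives
$$\mathbb E\,\nu_t(p_t)\le i_t:=I(Z_t;y_t\mid\mathcal F_t,p_t).$$
Moreover,
$$\mathrm{Ent}(Z_{t+1}\mid\mathcal F_{t+1})\le\mathrm{Ent}(Z_t\mid\mathcal F_t)-i_t+\mathrm{Ent}(Z_{t+1}\mid Z_t,\mathcal F_{t+1}).$$
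Summing over $t$ and using $i_T\le\mathrm{Ent}(Z_T\mid\mathcal F_T)$ proves the first claim.

There are $e^{O(\lambda/\varepsilon)}$ possible curves $D$. To encode $(e_t,u_t)$, give probability $1-1/T$ to "no mistake", which determines $u_t$. Spread the remaining probability evenly over the $O(T)$ other values. The total code length is always $O(1+\lambda L)$, and expected code length bounds conditional entropy. ∎

## 3. The policy

We omit the subscript $t$ when the round is clear.

### 3.1 The label of a round

Let $p_0\in[0,1]$ be a price maximizing $p\,m(p)$. Put
$$r=p_0m(p_0),\qquad \Gamma(p)=r-p\,m(p)\ge0.$$
Choose a power of two $h\in[h_0,1]$ that maximizes $h\,\mathbb P_t(V\ge r+h)$, and let $\alpha=\mathbb P_t(V\ge r+h)$. Summing over scales, and using maximality and $V\le1$, gives
$$\mathbb E_tV-r\le h_0+\lambda h\alpha,\qquad \mathbb P_t(V\ge r+Bh)\le\alpha/B.\tag{4}$$

Put $\Delta(p)=\Gamma(p)+h$. For $p'\ge p$ we have $\Gamma(p')-\Gamma(p)\le p\,(m(p)-m(p'))$. Since $m$ vanishes above $1$, it follows that
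$$\Delta(p')\le\Delta(p)+m(p)-m(p').\tag{5}$$

Let $q_0=m(p_0)$. The ratio $|m(p)-q_0|/\Delta(p)$ attains its maximum at some price $p_1\in[0,1+\varepsilon]$. The maximum is at most $1/h$. It is at least $1/4$, as one of the prices $0$ and $1+\varepsilon$ shows. Round the maximum down to a power of two $n$, and put $q_1=m(p_1)$. Then
$$|m(p)-q_0|\le2n\Delta(p)\ \text{ for all }p,\qquad |q_1-q_0|\ge n\Delta(p_1)\ge nh.\tag{6}$$

Let $q'$ be the point at distance $nh$ from $q_0$ in the direction of $q_1$. Let $\sigma\in[0,1]$ be a multiple of $nh/4$ in the middle half of the segment from $q_0$ to $q'$.

The *label* of the round is $\ell_t=(h,n,\sigma)$. Each pair $(h,n)$ allows at most $5/(nh)$ values of $\sigma$. Summing over all possible labels therefore gives
$$\sum_{(h,n,\sigma)}n=O(\lambda/\varepsilon).\tag{7}$$

### 3.2 Anchors

A *width* is a power of two $w\in[8\varepsilon,2]$. A price $b$ is a *$w$-anchor* if
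$$m(b)-m(b+w)\ge\kappa\Delta(b).$$
A width is *active* if it has an anchor. Width $2$ is active, with anchor $0$. Every width larger than an active width is also active.

For active $w$, let $b_w$ be an anchor with the largest drop $m(b)-m(b+w)$. Let $G_w$ be that drop rounded down to a power of two. For inactive $w$, put $G_w=0$. By the definition and (5), active widths satisfy
$$h\le\Delta(b_w)\le2G_w/\kappa,\qquad\Delta(b_w+w)\le3G_w/\kappa,\qquad\varepsilon\le G_w/8.\tag{8}$$

**Lemma 4.** For every price $p$, width $w$ and integer $1\le k\le16$,
$$m(p)-m(p+kw)\le2k\,(G_w+\kappa\Delta(p)).$$

*Proof.* Call the left side $e$. One of the $k$ steps of length $w$ has drop at least $e/k$. If that step starts at an anchor, then $e/k\le2G_w$. Otherwise (5) gives $e/k\le\kappa(\Delta(p)+e)$, so $e\le2k\kappa\Delta(p)$. ∎

Call a price $p$ *accurate* if $|f(p)-m(p)|\le\kappa^2\Delta(p)$. Define the events
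$$A_t=\{V<r+Bh,\text{ and }p_0,\,p_1\text{ are accurate}\},$$
$$A_{t,w}=A_t\cap\{b_w\text{ and }b_w+w\text{ are accurate}\}\qquad(w\text{ active}).$$
Both are determined by $(M_t,\mathcal F_t)$.

### 3.3 Remembering a few anchors

For every label $\ell$, width $w$ and power of two $G\in[\varepsilon,1]$, keep a list of at most $2\lambda$ rounds. Initially all lists are empty. The list $(\ell,w,G)$ *fails* if $A_{s,w}$ holds for no round $s$ in it.

The *current lists* in round $t$ are those indexed by $(\ell_t,w,G_w)$ with $w$ active. Before posting a price, append $t$ to each current list that is not full and satisfies
$$\mathbb P_t(\text{the list fails})>2\,\mathbb P_t(A_{t,w}^c).$$
After these updates, let $\omega_t=\mathbb P_t(\text{some full list fails})$.

**Lemma 5.** We have $\sum_t\mathbb E\,\omega_t=O(\lambda^3)$. After the updates in round $t$,
$$\mathbb P_t(\text{some current list fails})\le\omega_t+2\sum_{w\text{ active}}\mathbb P_t(A_{t,w}^c).$$

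*Proof.* The second claim is immediate from the update rule.

For the first, fix a list. Each decision to append is $\mathcal F_t$-measurable and at least halves the conditional failure probability. So $\mathbb E[2^{\text{length}}\mathbf 1\{\text{the list fails}\}]$ never increases from its initial value $1$. At any given time, the list is therefore both full and failing with probability at most $2^{-2\lambda}\le T^{-2}$. By (7), there are $O(\lambda^3T)$ lists. Sum over lists and rounds. ∎

### 3.4 A short summary for each label

Fix a label $\ell=(h,n,\sigma)$. Put $F(u)=R(u)-\sigma u$, and let $F_*$ be its minimum on $[0,1]$. Consider the intervals
$$I_j=\{u\in[0,1]:F(u)\le F_*+jh/2\},\qquad j=0,\dots,4B.$$
At each endpoint of each $I_j$, select two values $z\in\varepsilon\mathbb Z\cap[-2,2]$. For the first, the line $u\mapsto(u+z)D(z)$ equals $R$ just to the left of the endpoint. For the second, it equals $R$ just to the right. These $O(\lambda)$ values are the *candidates*. They depend only on $D$ and $\ell$.

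**Lemma 6.** For each $u\in I_{4B}$, some candidate $z$ satisfies $(u+z)D(z)\ge R(u)-h/2$.

*Proof.* On $I_0$ the function $R$ is linear and equals a candidate line. Otherwise $u\in I_j\setminus I_{j-1}$ for some $j\ge1$. By symmetry, suppose $u$ lies beyond the right endpoint $u'$ of $I_{j-1}$. Then $F(u')\ge F(u)-h/2$, and the candidate line just to the right of $u'$ has slope at least $\sigma$. Its value at $u$ is at least $F(u')+\sigma u\ge R(u)-h/2$. ∎

The *summary* $Z_t^\ell$ records:

- each candidate $z$, together with $D(z)$ and $D(z+4w)$ for every width $w$;
- the pair $(u_s,\mathbf 1_{A_{s,w}})$ for each entry $s$ of each list $(\ell,w,G)$, after the updates in round $t$.

The first part never changes and has entropy $O(\lambda^3)$. The second receives $O(\lambda^3)$ entries in total, each of entropy $O(\lambda)$. Which entries are added in round $t$ is determined by $\mathcal F_t$. Hence
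$$\sum_t\mathrm{Ent}(Z_t^\ell\mid Z_{t-1}^\ell,\mathcal F_t)=O(\lambda^4).\tag{9}$$

### 3.5 Choosing the price

Let $Z=Z_t^{\ell_t}$. Define
$$J_t(p)=\mathrm{Var}_t\,f(p)+n\,\mathrm{Var}_t\,m^Z(p),\qquad \eta_t=\max_{p\in\varepsilon\mathbb Z\cap[0,1]}\frac{J_t(p)}{\Gamma(p)+\varepsilon},$$
and let $p^\dagger$ attain the maximum.

**The policy posts $p^\dagger$ with probability $\varepsilon/(\Gamma(p^\dagger)+\varepsilon)$, and otherwise posts the greedy price $p_0$.** Consequently
$$\mathbb E_t\Gamma(p_t)\le\varepsilon,\qquad\mathbb E_tJ_t(p_t)\ge\varepsilon\eta_t.\tag{10}$$

The main step shows that the greedy price is nearly optimal unless some price offers cheap information.

**Proposition 7.** In every round, $\mathbb E_tV_t-r_t\le h_0+O(\lambda^4\eta_t+\lambda\omega_t)$.

**Proof of Theorem 1, given Proposition 7.** Apply Lemma 3 to $M_t$ and to each sequence $Z_t^\ell$. With (7) and (9), this gives
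$$\sum_t\mathbb E\,J_t(p_t)=O(\lambda L+\lambda^5/\varepsilon).$$
By (10), $\sum_t\mathbb E\,\eta_t=O(\lambda L/\varepsilon+\lambda^5/\varepsilon^2)$.

By (3) and (10), the conditional expected regret of round $t$ is at most $7\varepsilon+\mathbb E_tV_t-r_t$. Proposition 7 and Lemma 5 then bound the Bayesian regret by
$$O(\varepsilon T+\lambda^5L/\varepsilon+\lambda^9/\varepsilon^2).$$
This holds for every prior, which proves the theorem. ∎

## 4. Proof of Proposition 7

Fix $t$ and condition on $\mathcal F_t$. All remaining random quantities in this section are functions of $M_t$. Since $\varepsilon\le h$, every price satisfies
$$\mathrm{Var}_t\,f(p)\le\eta\Delta(p),\qquad\mathrm{Var}_t\,m^Z(p)\le\eta\Delta(p)/n.\tag{11}$$
By Chebyshev's inequality and (4),
$$\mathbb P_t(A_t^c)\le\mathbb P_t(A_{t,w}^c)\le\alpha/B+O(\eta/h)\qquad(w\text{ active}).\tag{12}$$

### 4.1 The summary barely changes the forecast

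**Lemma 8.** With probability $1-O(\eta/h)$,
$$|m^Z(p)-m(p)|\le\kappa\Delta(p)\quad\text{for all prices }p.\tag{13}$$

*Proof.* Only prices in $[0,1]$ matter. For each power of two $\gamma\ge h$, consider those with $\gamma\le\Delta(p)<2\gamma$. By (6), they split into $O(n)$ groups, on each of which $m$ varies by at most $\kappa\gamma/2$.

Require $|m^Z-m|\le\kappa\gamma/2$ at the smallest and largest price of each group. By (11), each requirement fails with probability $O(\eta/(n\gamma))$. These probabilities sum to $O(\eta/h)$. If all requirements hold, monotonicity of $m^Z$ gives $|m^Z-m|\le\kappa\gamma$ throughout each group. ∎

### 4.2 Rounds with the same label are close

**Lemma 9.** On $A_t$ we have $u_t\in I_{4B}$. If round $s\le t$ has the same label as round $t$, then on $A_s\cap A_t$,
$$n|u_t-u_s|\le8B,\qquad r_t\le r_s+\sigma(u_t-u_s)+2Bh.$$

*Proof.* Work on $A_t$. For $j=0,1$ put $a_j=\max\{0,\,q_j-2\kappa^2\Delta(p_j)\}$. Accuracy, (1) and $\varepsilon\le\kappa^2h$ give $D(p_j-u_t-4\varepsilon)\ge a_j$. By (2), for $|\delta|\le1$,
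$$R(u_t+\delta)\ge(p_j+\delta-4\varepsilon)a_j\ge(p_j+\delta)q_j-10\kappa^2\Delta(p_j)\ge r+q_j\delta-2\Delta(p_j).$$

Average these two bounds, giving $j=1$ the weight $nh/|q_1-q_0|$. By (6), this weight is at most $h/\Delta(p_1)$. Since $\Delta(p_0)=h$, we obtain $R(u_t+\delta)\ge r+q'\delta-4h$.

The slopes $q_0$ and $q'$ lie on opposite sides of $\sigma$, each at distance at least $nh/4$. Therefore
$$R(u_t+\delta)\ge r_t+\sigma\delta+nh|\delta|/4-4h.\tag{14}$$
Together with $R(u_t)<r_t+Bh$, this gives $F(u_t)\le F_*+(B+4)h$. So $u_t\in I_{4B}$.

Now put $\delta=u_t-u_s$. Applying (14) in both rounds gives
$$r_t+Bh\ge r_s+\sigma\delta+nh|\delta|/4-4h,$$
$$r_s+Bh\ge r_t-\sigma\delta+nh|\delta|/4-4h.$$
Their sum gives $n|\delta|\le4(B+4)\le8B$. The second inequality gives the bound on $r_t$. ∎

### 4.3 A remembered anchor locates the curve

**Lemma 10.** Let $s$ be an entry of a current list $(\ell_t,w,G)$. At least one of the following holds.

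- (i) $\mathbb P_t(A_{s,w}\cap A_t)=O(B\eta/h)$.
- (ii) For some number $c$ determined by $\mathcal F_t$,
$$\mathbb P_t\big(A_{s,w}\cap\{|u_t-u_s-c|>w\}\big)=O(B\eta/G).$$

*Proof.* Let $b$ be the $w$-anchor chosen in round $s$. Put $a=m_s(b)-G/2\in(0,1)$ and $z=b-u_s-4\varepsilon$. The numbers $a$ and $b$ are determined by $\mathcal F_t$.

On $A_{s,w}$, (8) shows that $|f_s-m_s|\le G/8$ at $b$ and at $b+w$. Hence (1) gives
$$D(z)\ge a+G/4,\qquad D(z+w+4\varepsilon)\le a-G/4.\tag{15}$$

By (6) and (8) in round $s$, we have $h=O(G)$, $ba\ge r_s-O(G)$ and $|a-\sigma|=O(nG)$. With $\delta=u_t-u_s$, Lemma 9 then shows that on $A_{s,w}\cap A_t$,
$$(u_t+z)a=ba+\sigma\delta+(a-\sigma)\delta-4\varepsilon a\ge r_t-CBG,\tag{16}$$
where $C$ is an absolute constant.

Call a price $p$ *eligible* if $pa\ge r_t-CBG$. Say that a *crossing* occurs at $p$ if either

- $m(p)<a$ and $f(p)\ge a+G/8$, or
- $m(p)\ge a$ and $f(p)\le a-G/8$.

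At a fixed eligible price, a crossing has probability $O(B\eta/G)$. Indeed, it requires $p\in[0,1]$ and
$$|f(p)-m(p)|\ge\tau:=G/8+|m(p)-a|.$$
Eligibility gives $\Delta(p)\le CBG+|m(p)-a|+h=O(B\tau)$. By (11), the probability is $O(B\eta/\tau)=O(B\eta/G)$.

Let $\hat p$ be the largest price with $m(\hat p)\ge a$.

*Case 1: $\hat p$ is not eligible.* Let $p'$ be the smallest eligible price, so that $m(p')<a$. On $A_{s,w}\cap A_t$, (16) gives $u_t+z\ge p'$. Then $f(p')\ge D(z)\ge a+G/4$, which is a crossing at $p'$. Since $h=O(G)$, this proves (i).

*Case 2: $\hat p$ is eligible.* Work on $A_{s,w}$. If $u_t+z>\hat p$, then $f(\hat p+\varepsilon)\ge D(z)\ge a+G/4$, which is a crossing at $\hat p+\varepsilon$. If $u_t+z<\hat p-2w$, then (1), (15) and $w\ge8\varepsilon$ give
$$f(\hat p)\le D(z+2w-4\varepsilon)+\varepsilon\le a-G/8,$$
which is a crossing at $\hat p$. Both prices are eligible. This proves (ii) with $c=\hat p-w-b+4\varepsilon$. ∎

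### 4.4 The exceptional event

Assign each entry of each current list a type, (i) or (ii), according to Lemma 10. There are at most $2\lambda^2$ entries. Define
$$Y=\sum_{(s,w)\text{ of type (ii)}}G_w\,\mathbf 1\big(A_{s,w}\cap\{|u_t-u_s-c_{s,w}|>w\}\big).$$
Then $\mathbb E_tY=O(\lambda^3\eta)$. By (8), $Y>0$ implies $Y\ge\kappa h/2$.

Let $\mathcal B$ be the union of the following events:

1. $A_t^c$;
2. some current list fails;
3. $A_{s,w}\cap A_t$ holds for an entry of type (i);
4. $Y>0$;
5. $\mathbb E_t[Y\mid Z]>\kappa^2h$;
6. (13) fails.

Combine (12), Lemmas 5, 8 and 10, and Markov's inequality. Since $(2\lambda+1)/B\le1/2$, we get
$$\mathbb P_t(\mathcal B)\le\alpha/2+\omega_t+O(\lambda^3\eta/h).\tag{17}$$

**Lemma 11.** Outside $\mathcal B$, we have $V<r+h$.

This lemma and (17) give $\alpha\le2\omega_t+O(\lambda^3\eta/h)$. Proposition 7 then follows from (4).

*Proof of Lemma 11.* Suppose that some value $M^\circ$ of $M_t$ has positive probability, lies outside $\mathcal B$, and has $V\ge r+h$. Let $u^\circ$ be its value of $u_t$. Let $\mathbb P'$ denote $\mathbb P_t$ conditioned on $Z=Z(M^\circ)$. Under $\mathbb P'$, the curve $m^Z$ is fixed and satisfies (13).

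*Step 1: $u_t$ is concentrated under $\mathbb P'$.* For each active $w$, choose an entry $s$ of the current list such that $A_{s,w}$ holds at $M^\circ$. This entry has type (ii).

The summary records $u_s$ and $\mathbf 1_{A_{s,w}}$. So under $\mathbb P'$, the event $A_{s,w}$ is certain and the interval
$$K_w=[u_s+c_{s,w}-w,\ u_s+c_{s,w}+w]$$
is fixed. Because $M^\circ$ avoids events 4 and 5,
$$u^\circ\in K_w\ \text{ for all active }w,\qquad\sum_{w\text{ active}}G_w\,\mathbb P'(u_t\notin K_w)\le\kappa^2h.$$
By (8), each probability in this sum is at most $2\kappa<1/2$. A median $\hat u\in\varepsilon\mathbb Z$ of $u_t$ under $\mathbb P'$ therefore lies in every $K_w$. Writing $w_0$ for the smallest active width, we obtain
$$|u^\circ-\hat u|\le2w_0,\qquad\mathbb P'(|u_t-\hat u|\le2w_0)\ge\tfrac12,\qquad\sum_{w\ge w_0}G_w\,\mathbb P'(|u_t-\hat u|>2w)\le\kappa^2h.\tag{18}$$

*Step 2: lower the price of a good candidate.* By Lemmas 6 and 9, some candidate $z$ of $M^\circ$, with $q=D(z)$, satisfies
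$$(u^\circ+z)q\ge r+h/2.$$
In particular $q>0$ and $u^\circ+z>0$. By (1), also $u^\circ+z\le1$. The numbers $z$, $q$ and $d_w=q-D(z+4w)$ are determined by $Z$, so they are fixed under $\mathbb P'$.

Put
$$p=\hat u+z-2w_0,\qquad\bar p=p+4w_0,\qquad\Delta=\Delta(p).$$
By (18), $p\le u^\circ+z\le\bar p$. Hence
$$p\le1,\qquad0<\bar p\le9,\qquad\bar p\,q\ge r+h/2.\tag{19}$$

*Step 3: bound the drops after the candidate.* Let $w\ge w_0$. If $|u_t-\hat u|\le2w_0$, then $p-u_t\in[z-4w_0,z]$. In that case (1) gives
$$f(p)\ge q,\qquad f(p+9w)\le D(z+4w)+\varepsilon.$$
This case has probability at least $1/2$, and $f(p)\ge f(p+9w)$ always. Therefore
$$d_w\le\varepsilon+2\big(m^Z(p)-m^Z(p+9w)\big).$$

Let $e=m(p)-m(p+9w)$. By (13), (5) and Lemma 4 with $k=9$,
$$d_w\le\varepsilon+2\big(e+\kappa\Delta+\kappa(\Delta+e)\big)\le3e+5\kappa\Delta\le54G_w+59\kappa\Delta.\tag{20}$$

*Step 4: the lowered price sells.* If $\hat u-u_t\le2w_0$, then $f(p)\ge q$. Otherwise $2w<\hat u-u_t\le4w$ for exactly one width $w\ge w_0$, and then $f(p)\ge q-d_w$. By (18) and (20),
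$$m^Z(p)\ge q-59\kappa\Delta-54\kappa^2h\ge q-60\kappa\Delta.$$
By (13), $m(p)\ge q-61\kappa\Delta$. With (19), this gives
$$\bar p\,m(p)\ge r+h/2-549\kappa\Delta.\tag{21}$$

*Step 5: contradict the optimality of the greedy price.* Recall that $p\,m(p)=r+h-\Delta$ and $\Delta\ge h$.

Suppose $w_0=8\varepsilon$. Then $\bar p-p=32\varepsilon\le\kappa\Delta$, so (21) gives
$$\Delta/2\le\Delta-h/2\le550\kappa\Delta.$$
This is false, since $\kappa=1/2048$.

Suppose instead that $w_0>8\varepsilon$. Then $w_0/2$ is an inactive width. Put $p'=p+8w_0\in(0,17]$. Lemma 4 with $k=16$ gives $m(p')\ge m(p)-32\kappa\Delta$. Since $p+p'=2\bar p$ and $p'm(p')\le r$,
$$2r+h-\Delta\ \ge\ p\,m(p)+p'm(p')\ \ge\ 2\bar p\,m(p)-544\kappa\Delta\ \ge\ 2r+h-1642\kappa\Delta.$$
This is also false. ∎

The proof of Theorem 1 is complete.

## 5. Proof of Theorem 2

### Upper bounds

If $\mathcal G$ has a sup-norm $\varepsilon$-cover of size $N$, then $L(\varepsilon)\le\log_2N$, by halving [11]. Clip the cover to $[0,1]$ and guess a median of its surviving members. After a mistake, delete the members at or beyond the guess on the wrong side. At least half are deleted, and a member within $\varepsilon$ of $g$ survives.

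For the linear class this gives $L(\varepsilon)\le d\log_2(3/\varepsilon)$. The perceptron argument also gives $L(\varepsilon)\le\varepsilon^{-2}$. Start at $\hat\theta=0$ and guess $\langle\hat\theta,x\rangle$, clipped to $[0,1]$. After a mistake, move $\hat\theta$ by $\pm\varepsilon x$ in the indicated direction. Each mistake reduces $\|\hat\theta-\theta\|^2$ by at least $\varepsilon^2$.

For the Hölder class, piecewise constant approximation gives $L(\varepsilon)=O(\varepsilon^{-d/\beta}\log(2/\varepsilon))$.

Now apply Theorem 1 with $\varepsilon$ within a factor of two of the following values. If a value exceeds $1$, use the trivial bound $T$.

- For (a), take $\max\{T^{-1/3},\sqrt{d/T}\}$ when $d\le\sqrt T$, and $T^{-1/4}$ otherwise.
- For (b), take $T^{-\beta/(d+2\beta)}$, which is at least $T^{-1/3}$.
- For (c), take $\max\{T^{-1/3},\sqrt{(\log N)/T}\}$.

### Lower bounds

Posted pricing against i.i.d. valuations from an unknown law on $[0,1]$ has minimax regret $\Omega(T^{2/3})$ [2]. Repeating a single context embeds that problem in ours. The other terms follow from a standard Assouad argument.

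**Lemma 12.** There is an absolute constant $\mu\in[0.1,0.45]$ with the following property. Let $1\le k\le T$ and $\delta=\sqrt{k/T}/100$. If $\mathcal G$ realizes all $2^k$ patterns of values $\mu\pm\delta$ on some $k$ contexts, then $\mathrm{Reg}_T(\mathcal G)=\Omega(\sqrt{kT})$.

*Proof.* Let $\vartheta$ interpolate linearly between the following values, and be constant outside their range.

| $p$ | 0.1 | 0.2 | 0.4 | 0.5 | 0.8 | 0.9 |
|---|---|---|---|---|---|---|
| $\vartheta(p)$ | $\pi/2$ | $\pi/4$ | $\pi/4$ | $\pi/6$ | $\pi/6$ | $0$ |

The function $\vartheta$ is $8$-Lipschitz. The function $Q=\sin^2\vartheta$ is the survival function of a law on $[0.1,0.9]$, with mean $\mu\le0.45$. Differentiation shows that $pQ(p)$ decreases on $[0.4,0.5]$ and on $[0.8,0.9]$. Hence $pQ(p)\le1/5$, with equality at $0.4$ and $0.8$. Let the noise have this law, centered.

At the value $\mu\pm\delta$, the demand is $Q(p\mp\delta)$. The two optimal revenues sum to at least
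$$(0.4+\delta)/2+(0.8-\delta)/4=0.4+\delta/4.$$
At a common price $p\le0.2$, the two revenues sum to at most $0.4$. At a common price $p>0.2$, they sum to at most
$$\frac{0.4\,p^2}{p^2-\delta^2}\le0.4+\delta/8.$$
So at every price, the two regrets sum to at least $\delta/8$.

Draw the $k$ signs uniformly and present each context $\lfloor T/k\rfloor$ times. This takes at least $T/2$ rounds, and we ignore the rest. We may assume that the seller is deterministic.

Flipping one sign changes the conditional law of the outcome in at most $T/k$ rounds. In each of them, the Hellinger affinity is
$$\cos\big(\vartheta(p-\delta)-\vartheta(p+\delta)\big)\ge1-128\delta^2.$$
The two laws of the whole history are therefore within total variation $16\delta\sqrt{T/k}<1/2$. Each round thus has average regret at least $\delta/32$, and the total is at least $\delta T/64$. ∎

For (a) with $d=1$, the term $T^{2/3}$ dominates. For $d\ge2$, take $k=\min\{d-1,\lfloor\sqrt T\rfloor\}$ and orthonormal vectors $\mathbf e_0,\dots,\mathbf e_k$. Use the contexts $(\mathbf e_0+\mathbf e_i)/\sqrt2$ and the parameters
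$$\theta=\sqrt2\Big(\mu\,\mathbf e_0+\delta\sum_{i=1}^k\pm\mathbf e_i\Big).$$
These satisfy $\|\theta\|^2=2\mu^2+2k\delta^2<1$.

For (b), put $j=\lfloor T^{1/(d+2\beta)}\rfloor$ and take $k=j^d$ points at mutual distance at least $1/j$. Since $2\delta\le j^{-\beta}$, every sign pattern satisfies the Hölder condition on these points. It therefore extends to a function in the class.

For (c), take $k=\lfloor\log_2N\rfloor$ and a class containing all sign patterns.

In each case, Lemma 12 and the $\Omega(T^{2/3})$ bound match the upper bound. ∎

## 6. What remains open

The minimax step proves that a suitable policy exists, but does not make it efficient. The algorithms of [4, 6], by contrast, run in polynomial time for the linear class. We do not know whether the rate in Theorem 2(a) can be attained in polynomial time. We have not optimized the logarithmic factors.
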